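# Inverse mean curvature flow in Schwarzschild space from a single heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Li and Wei that inverse mean curvature flow of a star-shaped, strictly mean convex hypersurface in Schwarzschild space exists for all time and becomes round exponentially fast. Written in the coordinates of the flow, the conformal Killing equation yields a divergence-form heat equation. This one equation gives the speed bounds, the gradient bound, the exponential decay and, by scaling, the curvature bound. No ambient curvature is computed, no evolution equation for the second fundamental form is used, and only linear regularity theory is quoted. The method also proves Li and Wei's second theorem, on Kottler spaces.

## 1. Introduction

Let $n\ge3$ and $m>0$. Schwarzschild space is $[0,\infty)\times\mathbb S^{n-1}$ with the metric
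$$\bar g=dr^2+\lambda(r)^2\sigma,\qquad f:=\frac{d\lambda}{dr}=\sqrt{1-2m\lambda^{2-n}},$$
where $\sigma$ is the round metric and $f$ vanishes exactly on the horizon $r=0$. A hypersurface is *star-shaped* if it is a radial graph over $\mathbb S^{n-1}$. We write $\nu$, $g$, $h$, $H$ for its outward unit normal, induced metric, second fundamental form and mean curvature.

**Theorem A** (Li–Wei [LW, Theorem 1.1]). *Let $\Sigma$ be a smooth star-shaped hypersurface with $H>0$. The flow $\partial_tX=\nu/H$ starting from $\Sigma$ exists for all $t\ge0$. The hypersurfaces $\Sigma_t$ stay star-shaped and strictly mean convex, and they go to infinity. Identify them with $\mathbb S^{n-1}$ by radial projection. There is $\beta>0$ such that, for every $k$,*
$$\big\|e^{-2t/(n-1)}g-\bar\lambda^2\sigma\big\|_{C^k}+\Big\|\frac{\lambda}{f}h_i^j-\delta_i^j\Big\|_{C^k}\le C_ke^{-\beta t},\qquad \bar\lambda=\Big(\frac{|\Sigma|}{|\mathbb S^{n-1}|}\Big)^{1/(n-1)}.$$

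### Earlier proofs

The Euclidean theorem is due to Gerhardt [G1] and Urbas [U]. Brendle, Hung and Wang [BHW] treated anti-de Sitter–Schwarzschild space. I know of two routes to results like Theorem A.

* Li and Wei derive the evolution equations of $H$, of the support function, of the squared gradient and of $h$. This requires the ambient curvature tensor and the identities of Codazzi, Ricci and Simons. They bound $h$ by a tensor maximum principle, following Huisken and Ilmanen [HI], and then invoke Krylov's fully nonlinear $C^{2,\alpha}$ estimate. The generalizations of Scheuer [S1, S2] and Zhou [Z] also go through the evolution equation of $h$.
* For flows inside cones, Marquardt [Ma] avoids Krylov's theorem, and Chen, Mao, Xiang and Xu [CMXX] carry his method to warped products. It uses separate computations for the speed and the gradient, then the Hölder gradient estimate for quasilinear elliptic equations. It then adapts quasilinear parabolic Hölder theory to a further equation for the speed on the moving hypersurfaces.

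### What is new

The theorems in this paper are known. The contribution is the proof, which rests on two observations.

1. For every conformal Killing field $Z$, the function $H\langle Z,\nu\rangle$ solves a divergence-form heat equation. This follows directly from two components of $\mathcal L_Z\bar g=2\psi\bar g$ (Lemma 1). Applied to the radial field and the rotations, it replaces the evolution computations listed above.
2. A curvature bound improves itself. If the curvature is at most $\Lambda$, the heat equation is uniformly parabolic for a time $1/\Lambda$. The linear estimates of Nash and Schauder then bound the curvature by $C\sqrt\Lambda$ (Lemma 3). This replaces the tensor maximum principle and the nonlinear regularity theories.

For the radial field, the heat equation is equivalent to one obtained by curvature computations in [HI, LW, Z]. It is classical that Killing fields give solutions of the linearized flow; see for example [CD]. The idea of using divergence-form Hölder theory for the speed appears in [Ma]. The comparison with spheres and the final interpolation are standard [G1, U].

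Sections 2–6 prove Theorem A. Section 7 treats Kottler spaces and is not needed for Theorem A.

## 2. Tools and notation

We use short-time existence [G2, §2.5], the scalar maximum principle, the Poincaré and interpolation inequalities, and two linear estimates.

**Nash's estimate.** *Let $u$ be a smooth solution on $B_1\times[-1,0]$ of*
$$p(y)\,\partial_su=\partial_i\big(A^{ij}(y,s)\,\partial_ju\big)+F,$$
*where $A$ is symmetric, and $p$ and the eigenvalues of $A$ lie in $[1/L,L]$. Then*
$$\|u(\cdot,0)\|_{C^\alpha(B_{1/2})}\le C(\sup|u|+\sup|F|),$$
*where $\alpha\in(0,1)$ and $C$ depend only on $L$ and the dimension.*

See [N, Mo] for $p=1$, and [PE, St] for a time-independent weight $p$. The term $F$ is handled in the usual way: on a cylinder of radius $r$, the function $u$ is within $Lr^2\sup|F|$ of the homogeneous solution with the same boundary values, so the decay of oscillation persists.

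**Schauder's estimate** [GT, Theorem 6.2]. *If $a^{ij}\partial_i\partial_ju=q$ in $B_{1/2}$, then*
$$\|u\|_{C^{2,\alpha}(B_{1/4})}\le C(\sup|u|+\|q\|_{C^\alpha}),$$
*where $C$ depends only on $\alpha$, the dimension, and the ellipticity and $C^\alpha$ norm of $a^{ij}$.* We also use its parabolic analogue [LSU, Chapter IV].

### Graphs

Put $\rho=\int_0^r dr/\lambda$, and regard $\lambda$ and $f$ as functions of $\rho$. Then $\bar g=\lambda^2(d\rho^2+\sigma)$ and
$$(\log\lambda)_\rho=f,\qquad f_\rho=m(n-2)\lambda^{2-n}=\tfrac{n-2}{2}(1-f^2).\tag{1}$$
In particular, $f$ and all its derivatives are bounded.

For a graph $\rho=\varphi(\theta)$, let $D$ and subscripts denote $\sigma$-covariant derivatives, and put
$$v=\sqrt{1+|D\varphi|^2},\qquad a^{ij}=\sigma^{ij}-\varphi^i\varphi^j/v^2.$$
The formulas for a graph in the product $d\rho^2+\sigma$ give, after the conformal change,
$$\nu=\frac{\partial_\rho-D\varphi}{\lambda v},\qquad g_{ij}=\lambda^2(\sigma_{ij}+\varphi_i\varphi_j),\qquad h_i^j=\frac{f\delta_i^j-a^{jk}\varphi_{ki}}{\lambda v}.\tag{2}$$
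A family of graphs therefore has normal speed $1/H$ exactly when
$$\varphi_t=\frac1w,\qquad w:=\frac{\lambda H}{v}=\frac{(n-1)f(\varphi)-a^{ij}\varphi_{ij}}{v^2}.\tag{3}$$
This equation is parabolic where $w>0$. Let $\varphi$ be its maximal smooth solution with $w>0$ starting from $\Sigma$, defined on $[0,T)$. At a minimum of $\varphi(\cdot,0)$ we have $(n-1)f\ge w>0$, so $\Sigma$ misses the horizon. Since $\varphi_t>0$, we have $f(\varphi)\ge c>0$ throughout.

The flow $X$ is recovered by following the normal trajectories
$$\dot X=\frac{\nu}{H}=\frac{\partial_\rho-D\varphi}{v^2w}.\tag{4}$$
A dot always means the time derivative along these trajectories. Constants $c,C>0$ are independent of $t$ and $T$ in Sections 2–6.

## 3. The heat equation

The first variation formula $\dot g=2h/H$ gives $\operatorname{tr}_g\dot g=2$, so the area element is $d\mu_t=e^t\,d\mu_0$. Hence **the divergence operator of $g_t$ on $\Sigma$ does not depend on $t$.** We call it $\operatorname{div}$.

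**Lemma 1.** *Suppose $\mathcal L_Z\bar g=2\psi\bar g$. Put $u=H\langle Z,\nu\rangle$, and let $Y$ be the tangential part of $Z$. Then*
$$u+\operatorname{div}Y=(n-1)\psi,\qquad \dot u=\operatorname{div}(H^{-2}\nabla^gu)+(n-1)\dot\psi.$$

*Proof.* The map $X(x,t)$ is a local diffeomorphism, so we may use $(x,t)$ as ambient coordinates. In them,
$$\bar g=H^{-2}dt^2+g_t,\qquad Z=u\,\partial_t+Y.$$
The $(i,j)$ and $(t,i)$ components of $\mathcal L_Z\bar g=2\psi\bar g$ read
$$u\,\dot g_{ij}+(\mathcal L_Yg)_{ij}=2\psi g_{ij},\qquad H^{-2}\partial_iu+g_{ij}\dot Y^j=0.$$
Half the trace of the first equation is the first claim. Differentiate it in $t$, and substitute $\dot Y=-H^{-2}\nabla^gu$ from the second. ∎

Introduce the rescaled quantities
$$\ell=e^{-t/(n-1)}\lambda(\varphi),\qquad \gamma_t=e^{-2t/(n-1)}g_t,\qquad b=e^{-2t/(n-1)}H^{-2}=\Big(\frac{\ell}{vw}\Big)^2.$$
Each $\gamma_t$ has area element $d\mu_0$. If $\nabla$ is the gradient of $\gamma_t$, then $H^{-2}\nabla^g=b\nabla$.

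For $Z=\partial_\rho$ we have $\psi=f$ and $u=w$. Lemma 1 and (4) give
$$\dot w=\operatorname{div}(b\nabla w)+\frac{(n-1)f_\rho}{v^2w}.\tag{5}$$
For a Killing field $Z=K$ of $\sigma$ we have $\psi=0$ and $u=w_K:=-w\,K\varphi$. Thus
$$\dot w_K=\operatorname{div}(b\nabla w_K),\qquad \int_\Sigma w_K\,d\mu_0=0.\tag{6}$$
From now on $K$ ranges over the rotation fields $\theta^i\partial_j-\theta^j\partial_i$, $i<j$, of $\mathbb S^{n-1}\subset\mathbb R^n$. They satisfy $\sum K\otimes K=\sigma^{-1}$, so
$$D\varphi=-\frac1w\sum_Kw_K\,K.\tag{7}$$

## 4. First-order bounds and decay

**Lemma 2.** *The intervals $[\min\ell(\cdot,t),\max\ell(\cdot,t)]$ shrink as $t$ increases, and on $[0,T)$*
$$C^{-1}\le\ell\le C,\qquad C^{-1}\le w\le C,\qquad |D\varphi|\le C.\tag{8}$$
*Moreover, $\|D\varphi\|_{L^2(\sigma)}\le Ce^{-\beta_0t}$ for some $\beta_0>0$.*

*Proof.* We have $\partial_t\log\ell=f/w-1/(n-1)$. By (3), this is nonpositive at a spatial maximum of $\varphi$ and nonnegative at a spatial minimum. This proves the assertions about $\ell$.

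The source term in (5) is positive, so $w\ge\min w(\cdot,0)$ by the maximum principle. By (1), the source term is then at most $Ce^{-(n-2)t/(n-1)}$. This is integrable in $t$, so $w\le C$. The maximum principle for (6) gives $|w_K|\le C$, and (7) gives $|D\varphi|\le C$.

By (8), $b\ge c$, and in graph coordinates $\gamma_t=\ell^2(\sigma+d\varphi^2)$ is uniformly equivalent to $\sigma$. So the metrics $\gamma_t$ satisfy a uniform Poincaré inequality. As $w_K$ has mean zero,
$$\frac d{dt}\int w_K^2\,d\mu_0=-2\int b\,|\nabla w_K|^2\,d\mu_0\le-2\beta_0\int w_K^2\,d\mu_0.$$
Integrate in time and use (7). ∎

## 5. Regularity

**Lemma 3.** *Suppose (8) holds on $[t_0,t_0+\tau]$, where $0<\tau\le1$. Then every derivative of $\varphi$ of positive order is bounded at time $t_0+\tau$. The bound depends only on the order, $n$, $\tau$, the constant in (8), and bounds for $f$ and its derivatives.*

*Proof.* **Step 1: a curvature bound improves itself.** Suppose that
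$$|D^2\varphi|\le2R^{-2}\quad\text{for } t\in J=[t_1-R^2,t_1]\subset[t_0,t_0+\tau].$$
Note that $R\le1$. We claim that at time $t_1$, with $C$ independent of $R$,
$$|D^2\varphi|\le CR^{-1},\qquad [D^2\varphi]_{C^\alpha}\le CR^{-1-\alpha}.\tag{9}$$

Label each normal trajectory by its angular position at time $t_1$. Then $\gamma_{t_1}$ is uniformly equivalent to $\sigma$. By $\dot g=2h/H$, (2) and (8),
$$-CR^{-2}\gamma_t\le\dot\gamma_t\le CR^{-2}\gamma_t\quad\text{on }J.$$
Since $J$ has length $R^2$, it follows that $C^{-1}\sigma\le\gamma_t\le C\sigma$ on all of $J$.

Take $\sigma$-normal coordinates $x$ about any point, and let $\gamma_{ij}$ be the components of $\gamma_t$ in them. Substitute $x=Ry$ and $t=t_1+R^2s$. Equations (5) and (6) then have the form required by Nash's estimate, with bounded $F$ and
$$p=\sqrt{\det\gamma_{ij}},\qquad A^{ij}=p\,b\,\gamma^{ij}.$$
The weight $p$ is independent of time because $\gamma_t$ has a fixed area element. So at time $t_1$, the functions $w$ and $w_K$ are bounded in $C^\alpha(B_{1/2})$ as functions of $y$. By (7), so are the components $\varphi_k=\partial\varphi/\partial x^k$.

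The function $U(y)=R^{-1}\big(\varphi(Ry,t_1)-\varphi(0,t_1)\big)$ is bounded by (8). By (3), it satisfies
$$a^{ij}\,\partial_{y^i}\partial_{y^j}U=R\big((n-1)f(\varphi)-v^2w+a^{ij}\Gamma_{ij}^k\varphi_k\big),$$
where $\Gamma^k_{ij}$ are the Christoffel symbols of $\sigma$ in the coordinates $x$. The coefficients and the right side have just been bounded in $C^\alpha(B_{1/2})$. Schauder's estimate gives $\|U\|_{C^{2,\alpha}(B_{1/4})}\le C$. The centre was arbitrary, so (9) follows.

**Step 2: the curvature bound.** Let $Q$ be the maximum of $(t-t_0)|D^2\varphi|$ for $t\in[t_0,t_0+\tau]$, attained at time $t_1$. If $Q\ge2$, define $R$ by
$$R^{-2}=\max|D^2\varphi(\cdot,t_1)|=Q/(t_1-t_0).$$
On $[t_1-R^2,t_1]$ we have $t-t_0\ge(t_1-t_0)/2$, so $|D^2\varphi|\le2R^{-2}$ there. Now (9) gives
$$R^{-2}\le CR^{-1},$$
whence $Q\le R^{-2}\le C^2$. In either case $|D^2\varphi|\le C/(t-t_0)$. Applying Step 1 again with a fixed small $R$ bounds $D^2\varphi(\cdot,t)$ in $C^\alpha$ for $t\ge t_0+\tau/2$.

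**Step 3: higher derivatives.** For two such times $t,t'$, the difference $\varphi(\cdot,t)-\varphi(\cdot,t')$ is bounded in $C^{2,\alpha}$, and it is at most $C|t-t'|$ in $C^0$. By interpolation, its $C^2$ norm is at most $C|t-t'|^{\alpha/(2+\alpha)}$. So $f(\varphi)$, $D\varphi$ and $D^2\varphi$ are uniformly Hölder continuous in space and time.

Rotations preserve (3), so $z=K\varphi$ solves its linearization
$$z_t=\frac{a^{ij}z_{ij}-(n-1)f_\rho\,z}{v^2w^2}+E^iz_i,\tag{10}$$
where $E^i=\partial(1/w)/\partial\varphi_i$. This is a uniformly parabolic linear equation whose coefficients have bounded Hölder norms. The interior parabolic Schauder estimates, applied repeatedly, bound all spatial derivatives. Equation (3) then bounds the time derivatives. ∎

## 6. Proof of Theorem A

The solution is smooth near $t=0$, so Lemmas 2 and 3 bound each derivative of $\varphi$ of positive order uniformly on $[0,T)$. If $T$ were finite, $\varphi$ would extend smoothly to $t=T$ with $w\ge c$, and short-time existence would continue it further. Hence $T=\infty$. Each $\Sigma_t$ is a graph with $H=vw/\lambda>0$, and $\lambda\ge ce^{t/(n-1)}\to\infty$.

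Fix $\beta\in(0,\beta_0)$. Interpolating between the $L^2$ decay of Lemma 2 and the bounds on derivatives of high order gives
$$\|D\varphi\|_{C^k}\le C_ke^{-\beta t}\quad\text{for every }k.$$
Since $D\log\ell=fD\varphi$, the nested intervals $[\min\ell,\max\ell]$ have length $O(e^{-\beta t})$. They therefore shrink to a point $\bar\lambda>0$, and $\|\ell-\bar\lambda\|_{C^k}\le C_ke^{-\beta t}$. By (2),
$$e^{-2t/(n-1)}g_{ij}=\ell^2(\sigma_{ij}+\varphi_i\varphi_j),\qquad \frac\lambda fh_i^j-\delta_i^j=\Big(\frac1v-1\Big)\delta_i^j-\frac{a^{jk}\varphi_{ki}}{vf}.$$
As $f\ge c$, both estimates of the theorem follow. Finally, $\gamma_t$ has constant total area $|\Sigma|$, so $\bar\lambda^{n-1}|\mathbb S^{n-1}|=|\Sigma|$. ∎

## 7. Complement: Kottler spaces

Replace the sphere by a closed space form $(N^{n-1},\sigma)$ of curvature $\kappa\in\{0,\pm1\}$, and take
$$f=\frac{d\lambda}{dr}=\sqrt{\kappa+\lambda^2-2m\lambda^{2-n}}.$$
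Assume $m\ge0$, with $m>0$ if $\kappa\ge0$, as in [LW]. The horizon $r=0$ is again the zero set of $f$.

**Theorem B** ([LW, Theorem 1.2]). *Let $\Sigma_0$ be a $C^1$ radial graph over $N$ with bounded, nonnegative weak mean curvature. There is a smooth inverse mean curvature flow $\Sigma_t$, $0<t<\infty$, which converges uniformly to $\Sigma_0$ as $t\to0$.*

*Proof.* As in [HI, LW], we prove estimates independent of $\min_{\Sigma_0}H$ and then approximate. Formulas (2)–(5) are unchanged. Since $\lambda^2\ge-\kappa$, we now have
$$f_\rho=\lambda^2+m(n-2)\lambda^{2-n}\ge\max\{\lambda(0)^2,-\kappa\}>0.\tag{11}$$

**Smooth data with $H>0$.** Work on a bounded time interval. Constants may depend on its length and on initial upper bounds for $\lambda$, $|D\varphi|$ and $w$. The bounds on $\ell$ in Lemma 2 hold with the same proof, so the flow stays in a compact set.

Suppose $|D\varphi|$ reaches a value $P>\max|D\varphi(\cdot,0)|$ for the first time, at a point $\theta_0$. Let $K$ be the local Killing field that translates at unit speed along the geodesic through $\theta_0$ in the direction $D\varphi$. At distance $d$ from that geodesic, $|K|$ equals $\cos d$, $1$ or $\cosh d$, for $\kappa=1,0,-1$ respectively. Up to that time $z=K\varphi\le P|K|$, with equality at the point in question. There we have
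$$z_t\ge0,\qquad Dz=0,\qquad a^{ij}z_{ij}\le-(n-2)\kappa P.$$
So (10) gives $(n-2)\kappa+(n-1)f_\rho\le0$, contradicting (11). Hence $|D\varphi|\le\max|D\varphi(\cdot,0)|$.

The source term in (5) now lies between $c/w$ and $C/w$. The maximum principle gives
$$ct\le w^2\le C,\tag{12}$$
and so $0\le\varphi(\cdot,t)-\varphi(\cdot,0)\le C\sqrt t$ by (3).

Lemma 3 also remains valid. Its uses of Killing fields are local, so we may work on the universal cover of $N$. By (4) and (8), trajectories move a bounded distance in unit time. By homogeneity, on every ball of a fixed radius there are finitely many Killing fields that span the tangent spaces with uniform bounds. These replace the rotations in (7).

Thus the flow exists for all time. On compact subintervals of $(0,\infty)$, its derivatives are bounded independently of $\min_{\Sigma_0}H$.

**Approximation.** The graph function $\varphi_0$ of $\Sigma_0$ is a $C^1$ weak solution of
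$$G(\varphi):=\frac{(n-1)f(\varphi)}v-\operatorname{div}_\sigma\frac{D\varphi}v=q,$$
where $q=\lambda H\ge0$ is bounded. Difference quotients give $\varphi_0\in W^{2,2}$. Linear $L^p$ regularity for continuous coefficients [GT, Lemma 9.16] then gives $\varphi_0\in W^{2,n}(N)$, a space that embeds compactly in $C^1(N)$.

Extend $f$ smoothly a little past $\rho=0$, keeping $f_\rho>0$. Then $G:W^{2,n}\to L^n$ is smooth near $\varphi_0$, and its derivative at $\varphi_0$ is
$$u\mapsto-D_i(v^{-1}a^{ij}u_j)-(n-1)fv^{-3}\langle D\varphi_0,Du\rangle+(n-1)v^{-1}f_\rho\,u.$$
This is a compact perturbation of $u\mapsto-v^{-1}a^{ij}u_{ij}$, so it is Fredholm of index zero. Since $f_\rho>0$, it is injective by the strong maximum principle [GT, Theorem 8.19]. Hence it is invertible.

Choose smooth, positive, uniformly bounded functions $q_j\to q$ in $L^n$. The inverse function theorem gives $\varphi^{(j)}_0\to\varphi_0$ in $W^{2,n}$ with $G(\varphi^{(j)}_0)=q_j$. These functions are smooth by linear elliptic regularity. At a minimum of $\varphi_0^{(j)}$ we have $(n-1)f\ge q_j>0$, so its graph lies outside the horizon. The graphs have $H>0$, with uniform upper bounds for $\lambda$, $|D\varphi|$ and $w$.

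By the first part, a subsequence of their flows converges smoothly on compact subsets of $N\times(0,\infty)$. The limit solves (3), has $w>0$ by (12), and satisfies $|\varphi(\cdot,t)-\varphi_0|\le C\sqrt t$ for $t\le1$. ∎
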